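\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ha}{\mathcal{H}^{d-1}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\tchi}{\tilde\chi}
\newcommand{\BVO}{BV(\Omega;\{0,1\})}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Navier--Stokes/Mullins--Sekerka flow in all dimensions]
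{Weak solutions with generalized mean curvature for the
Navier--Stokes/Mullins--Sekerka system in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global weak solutions of the Navier--Stokes/Mullins--Sekerka
system in every dimension $d\ge2$, with phase-dependent density, viscosity
and mobility and with a prescribed contact angle. At almost every time the
interface has a generalized mean curvature, which is given by the trace of
the chemical potential. Solutions with this property were known for
$d\le 3$. In all dimensions our solutions also satisfy the sharp energy
inequality with a single chemical potential, and the area of hidden
interfaces stays below any prescribed positive continuous function of time.
\end{abstract}

\maketitle

\section{Introduction}

Two viscous incompressible fluids occupy complementary parts
$\Omega^\pm(t)$ of a smooth bounded domain $\Omega\subset\R^d$, or of the
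torus $\Omega=\mathbb T^d$. They are separated by an interface $\Gamma(t)$,
which carries surface tension and moves both with the flow and by diffusion.
Let $\chi$ be the characteristic function of $\Omega^+$. The density $\rho$,
the viscosity $\nu$ and the mobility $m$ take positive constant values in
each phase. Thus $\rho=\rho(\chi)=\rho_+\chi+\rho_-(1-\chi)$, and likewise
for $\nu$ and $m$.

We write $n$ for the normal of $\Gamma$ pointing into $\Omega^+$,
$\mathcal V$ for the normal velocity, $H$ for the mean curvature vector,
$[\cdot]$ for the jump in direction $n$, and $n_\Omega$ for the inner normal
of $\partial\Omega$. With $2Dv=\nabla v+\nabla v^T$ and
$J=-(\rho_+-\rho_-)m\nabla\mu$, the velocity $v$, the pressure $p$ and the
chemical potential $\mu$ satisfy
\begin{alignat}{2}
 \rho\,\partial_tv+((\rho v+J)\cdot\nabla)v-\dive(\nu Dv)+\nabla p&=0
   &\quad&\text{in }\Omega^\pm(t),\label{eq:1}\\
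 \dive v=0,\qquad \Delta\mu&=0&&\text{in }\Omega^\pm(t),\\
 [v]=0,\quad[\mu]=0,\quad -[\nu Dv-pI]n&=\kappa H&&\text{on }\Gamma(t),\\
 n\cdot v-[m\,n\cdot\nabla\mu]&=\mathcal V&&\text{on }\Gamma(t),\\
 \mu n&=\kappa H&&\text{on }\Gamma(t),\label{eq:GTstrong}\\
 v=0,\qquad n_\Omega\cdot\nabla\mu&=0&&\text{on }\partial\Omega,\\
 n\cdot n_\Omega&=\alpha&&\text{on }\ol{\Gamma(t)}\cap\partial\Omega,
 \label{eq:last}
\end{alignat}
together with initial conditions for $v$ and $\chi$. Here $\kappa>0$ is the
surface tension and $\alpha$ is the cosine of the contact angle. After
exchanging the phases if necessary we have $\alpha\in[0,1)$. The system was
introduced by Abels and R\"oger \cite{AR} for equal densities and mobilities.
The flux $J$ comes from the model of Abels, Garcke and Gr\"un \cite{AGG}. For
smooth solutions the energy
\[
 e(t)=\frac12\int_\Omega\rho|v|^2\,dx+\kappa\Per(\chi(t)),\qquad
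 \Per(\chi)=|\nabla\chi|(\Omega)+\alpha\int_{\partial\Omega}\chi\,d\Ha,
\]
decreases at the rate $\int_\Omega(\nu|Dv|^2+m|\nabla\mu|^2)\,dx$.

The obstacle to an existence theory is the Gibbs--Thomson law
\eqref{eq:GTstrong}. Sheets of approximating interfaces can collapse onto
each other and leave a \emph{hidden} interface, which has area but is not
seen by $\chi$. For the Mullins--Sekerka flow, Luckhaus and Sturzenhecker
\cite{LS} obtained $BV$ solutions under the assumption that no area is lost in
this way. Chen \cite{Chen} obtained varifold solutions without that
assumption, but they do not give a curvature to the interface; see
\cite{AR,AL} for the coupled system. R\"oger \cite{R04,R05} constructed
solutions whose interface has a generalized mean curvature and satisfies
\eqref{eq:GTstrong} pointwise, and \cite[Theorem~1.1]{AR} extends this to
two-phase flow. Hensel and Stinson \cite{HS} added a contact angle and a sharp
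energy inequality of De~Giorgi type. Their inequality involves two potentials,
one for the transport equation and one for the Gibbs--Thomson law, each
providing half of the dissipation; see also \cite[Section~2]{FHLS}. Abels and
Poiatti \cite{AP} carried this concept over to \eqref{eq:1}--\eqref{eq:last}
with different densities. To our knowledge theirs is the strongest existence
result so far.

The results in \cite{R05,AR,HS,AP} are all restricted to $d\le3$. They rest on
Sch\"atzle's compactness theorem \cite{Sch} for hypersurfaces whose mean
curvature is the trace of a function in $W^{1,p}$ with $p>d/2$, and the energy
provides only $p=2$. They also give no smallness of the hidden area.

Our main result removes the restriction on the dimension, and it strengthens
the conclusion for $d=2,3$ as well. We use the exponents
\begin{equation}\label{eq:s}
 \begin{gathered}
 1\le s<\infty\ \text{ if }d=2,\qquad s=4\ \text{ if }d=3,\\
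 1\le s<3\ \text{ if }d=4,\qquad s=\tfrac{d+2}{d-2}\ \text{ if }d\ge5.
 \end{gathered}
\end{equation}
The generalized mean curvature, the varifold $V_\chi$ of mass $\Per(\chi)$,
and the function spaces are defined in Section~\ref{sec:not}. A vector field
$\eta\in C^1(\ol\Omega)^d$ is called \emph{admissible} if
$\eta\cdot n_\Omega=0$ on $\partial\Omega$.

\begin{theorem}\label{thm:main}
Let $d\ge2$, let $\Omega\subset\R^d$ be a smooth bounded domain or
$\Omega=\mathbb T^d$, and let $\rho_\pm,\nu_\pm,m_\pm,\kappa>0$ and
$\alpha\in[0,1)$. Let $v_0\in L^2_\sigma(\Omega)$, let $\chi_0\in\BVO$ be
nonconstant, and let $\eps\colon[0,\infty)\to(0,\infty)$ be continuous. Then
there are
\begin{gather*}
 v\in C_w([0,\infty);L^2_\sigma(\Omega))\cap
   L^2_{loc}([0,\infty);H^1_0(\Omega)^d),\qquad
 \mu\in L^2_{loc}([0,\infty);H^1(\Omega)),\\
 \chi\in C([0,\infty);L^1(\Omega))\cap L^\infty(0,\infty;\BVO)
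\end{gather*}
with $v(0)=v_0$ and $\chi(0)=\chi_0$, and a nonincreasing right-continuous
function $\En$ with $\En(0)=e(0)$ and $\En\ge e$, such that the following
holds.
\begin{enumerate}[\rm(i)]
\item For all $0\le t'<t''$, $\psi\in C^\infty(\ol\Omega)$ and
$\varphi\in C^\infty_{0,\sigma}(\Omega)$,
\begin{align}
 \int_\Omega\chi\psi\,dx\,\Big|_{t'}^{t''}
 &=\int_{t'}^{t''}\!\!\int_\Omega(\chi v-m\nabla\mu)\cdot\nabla\psi\,dx\,dt,
 \label{eq:mass}\\
 \int_\Omega\rho v\cdot\varphi\,dx\,\Big|_{t'}^{t''}
 &=\int_{t'}^{t''}\!\!\int_\Omega
   \big(v\cdot((\rho v+J)\cdot\nabla)\varphi-\nu Dv:D\varphi
   -\chi\nabla\mu\cdot\varphi\big)\,dx\,dt.\label{eq:mom}
\end{align}
\item For almost every $t$ the interface $\Omega\cap\partial^*\{\chi(t)=1\}$
has a generalized mean curvature vector $H(t)\in L^s(|\nabla\chi(t)|)^d$, with
$s$ as in \eqref{eq:s}, and $\kappa H(t)=\mu(t)n(t)$ holds $\Ha$-almost
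everywhere on it.
\item For almost every $t$ there is a varifold $V_t\ge V_{\chi(t)}$ on
$\ol\Omega$, integral in $\Omega$, such that
$\kappa\|V_t-V_{\chi(t)}\|(\ol\Omega)=\En(t)-e(t)$ and
\[
 \kappa\,\delta V_t(\eta)=\int_\Omega\chi(t)\dive(\mu(t)\eta)\,dx
 \qquad\text{for all admissible }\eta.
\]
\item For all $0\le t'<t''$,
\[
 \En(t'')+\int_{t'}^{t''}\!\!\int_\Omega
 \big(\nu|Dv|^2+m|\nabla\mu|^2\big)\,dx\,dt\le\En(t').
\]
\item $\En(t)-e(t)\le\kappa\,\eps(t)$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (ii), the last term of \eqref{eq:mom} equals
$\kappa\int\!\!\int H\cdot\varphi\,d|\nabla\chi|\,dt$. This integral converges
absolutely by Lemma~\ref{lem:trace}. Hence for $d\le3$, $\rho_\pm=1$ and
$m_+=m_-$, items (i) and (ii) are the conclusion of \cite[Theorem~1.1]{AR}.
Item (iii) contains the contact angle condition in the weak sense of
\cite{HS}. The mass and the first variation of $V_t$ on admissible fields are
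determined by $(v,\chi,\mu,\En)$, and we do not use or claim measurability of
$t\mapsto V_t$. Omitting the velocity from the proof gives the same theorem
for the Mullins--Sekerka flow. The Appendix shows that for $d\ge5$ the
exponent $s$ is the best that follows from the Gibbs--Thomson law with
$\mu\in H^1(\Omega)$.
\end{remark}

\begin{remark}
By (iii) and (v), the Gibbs--Thomson law of \cite{LS} holds up to an error
that can be prescribed in advance. For almost every $t$ and all admissible
$\eta$,
\[
 \Big|\kappa\,\delta V_{\chi(t)}(\eta)
 -\int_\Omega\chi(t)\dive(\mu(t)\eta)\,dx\Big|
 \le(d-1)\kappa\,\eps(t)\|\nabla\eta\|_\infty.
\]
Moreover, $V_t$ has density one on the interface outside a subset of measure
at most $\eps(t)$. If $d\le3$, Allard's regularity theorem \cite{All} shows
that $\spt\|V_t\|$ is a $C^1$ hypersurface near each point of density one.

One would like to take $\eps=0$, which would give unconditional $BV$
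solutions. We do not prove this, even for $d=2$. The solution depends on
$\eps$, and our estimates do not exclude that hidden area reappears as
$\eps\to0$.
\end{remark}

\begin{remark}
The proof has three new steps. First, for $d\ge4$ the area ratios of the
interface need not be bounded. We show that they are dominated by a function
in $L^q(\Omega)$ with $q>2$, and that this suffices to bound the mean
curvature in $L^s$. Second, in general $s<d-1$, so the maximum principle
arguments of \cite{Sch} are not available. We identify the curvature of the
limit by replacing each phase with the solution of an obstacle problem and
applying Menne's locality theorem \cite{Men}. Third, we choose the length of
each time step so that the scheme satisfies the sharp energy inequality up to
a small error, without a second interpolant. Item (v) then follows by
restarting the solution. Discarding an energy defect by a restart is a known
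device for the Euler equations; compare \cite{BFH}.
\end{remark}

Section~\ref{sec:not} fixes notation and states the results that we quote.
The approximate solutions are built in Section~\ref{sec:td}, and
Section~\ref{sec:lim} passes to the limit and proves Theorem~\ref{thm:main}.

\section{Notation and Preliminaries}\label{sec:not}

Replacing $(\rho,\nu,\mu,m,\En)$ by
$(\rho/\kappa,\nu/\kappa,\mu/\kappa,\kappa m,\En/\kappa)$, we assume from now
on that $\kappa=1$. We put $\rho_*=\min(\rho_+,\rho_-)$ and
$m_*=\min(m_+,m_-)$. The proofs are written for a bounded domain. On the torus
all boundary terms are dropped, and in Section~\ref{sec:trace} one works with
periodic lifts and a cut-off function.

\subsection{Sets of finite perimeter and varifolds}
We refer to \cite{Mag,Sim} for background. For $\chi=\chi_E\in\BVO$ let
$\Gamma_\chi=\Gamma_E=\Omega\cap\partial^*E$ and $n=\nabla\chi/|\nabla\chi|$,
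so that $|\nabla\chi|=\Ha\lfloor\Gamma_\chi$.

A varifold on $\ol\Omega$ is a finite Radon measure $V$ on
$\ol\Omega\times G_{d-1}$, where $G_{d-1}$ is the set of hyperplanes. We
identify a hyperplane with the orthogonal projection onto it. The weight of
$V$ is $\|V\|$, and its first variation is
$\delta V(\eta)=\int\dive_T\eta(x)\,dV(x,T)$. If $\delta V$ is a Radon measure
in $\Omega$, then $H_V$ denotes the density of the absolutely continuous part
of $-\delta V$ with respect to $\|V\|$.

Let $V_\chi$ be the rectifiable varifold with multiplicity $1$ on
$\Gamma_\chi$ and multiplicity $\alpha\chi$ on $\partial\Omega$. If $\bar\chi$
is the extension of $\chi$ to $\R^d$ by zero, then
$\|V_\chi\|=(1-\alpha)|\nabla\chi|+\alpha|\nabla\bar\chi|$. Therefore
\begin{equation}\label{eq:lsc}
 \chi\mapsto\int\zeta\,d\|V_\chi\|\quad
 \text{is lower semicontinuous in $L^1(\Omega)$ for }0\le\zeta\in C(\ol\Omega).
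\end{equation}
In particular this applies to $\Per$.

We use Allard's compactness theorem \cite[6.4]{All}: a limit of integral
varifolds in $\Omega$ with uniformly bounded mass and first variation is
integral. We also use the following result.

\begin{theorem}[Menne {\cite[Theorem~1]{Men}}]\label{thm:Menne}
Let $V$ be an integral varifold in $\Omega$ such that $\delta V$ is a Radon
measure. Then countably many $C^2$ hypersurfaces $M$ cover $\|V\|$-almost all
of $\Omega$, and on each of them $H_V$ agrees $\|V\|$-almost everywhere with
the mean curvature vector of $M$.
\end{theorem}

Two $C^2$ hypersurfaces have the same mean curvature vector at $\Ha$-almost
every common point. So for two varifolds $V,W$ as in the theorem, $H_V$ is
normal to $V$, and $H_V=H_W$ holds $\Ha$-almost everywhere on the set where
both have positive density. This justifies the next definition. It extends
that of \cite{R04,AR}, where $H_V\in L^s$ with $s>d-1$ is required.

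\begin{definition}\label{def:H}
Let $\chi\in\BVO$. Suppose that $V$ is an integral varifold in $\Omega$ such
that $\delta V$ is a Radon measure and $\|V\|\ge|\nabla\chi|$. Then
$H=H_V|_{\Gamma_\chi}$ is called the generalized mean curvature vector of
$\Gamma_\chi$.
\end{definition}

We call $E$, or $\chi_E$, a \emph{$\Lambda$-minimizer} if
$|\nabla\chi_E|(\Omega)\le|\nabla\chi_G|(\Omega)+\Lambda|E\triangle G|$
whenever $E\triangle G\Subset\Omega$. Such a set satisfies
\begin{equation}\label{eq:almost}
 \Ha\big(\Omega\cap\spt|\nabla\chi_E|\setminus\Gamma_E\big)=0,\qquad
 |\delta V_{\chi_E}(\eta)|\le\Lambda\int|\eta|\,d|\nabla\chi_E|
 \quad\text{for }\eta\in C^1_0(\Omega)^d.
\end{equation}
The first property is \cite[Theorem~21.11]{Mag}. The second follows by
comparing $E$ with its images under the flow of $\eta$.

\subsection{Function spaces}
The space $C^\infty_{0,\sigma}(\Omega)$ consists of the smooth, compactly
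supported, divergence-free fields, and $L^2_\sigma(\Omega)$ is its closure in
$L^2$. The symbol $C_w$ stands for weak continuity. We write $\|\cdot\|_p$ for
the norm of $L^p(\Omega)$. Functions in $H^1(\Omega)$ are identified with
their precise representatives. These are defined $\Ha$-almost everywhere, and
convergence in $H^1$ implies convergence of a subsequence $\Ha$-almost
everywhere.

Let $V$ be a varifold on $\ol\Omega$, $\chi\in\BVO$ and $\mu\in H^1(\Omega)$.
We say that $(V,\chi,\mu)$ \emph{satisfies the Gibbs--Thomson relation} if
\begin{equation}\label{eq:GT}
 \delta V(\eta)=\int_\Omega\chi\dive(\mu\eta)\,dx
 \qquad\text{for all admissible }\eta.
\end{equation}

\section{Time-discrete approximation}\label{sec:td}

Let $k$ be a large integer and $\theta=k^{-2}$. Fix finite-dimensional spaces
$X_1\subset X_2\subset\dots$ in $C^\infty_{0,\sigma}(\Omega)$ whose union is
dense in $C^\infty_{0,\sigma}(\Omega)$ with respect to the $C^1$ norm. Let
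$\chi^0=\chi_0$, and let $v^0$ be the $L^2$ projection of $v_0$ onto $X_k$.
Constants $C$ depend only on $\Omega$, the coefficients and the initial data,
while $C_k$ may also depend on $k$. The aim of this section is the following
proposition.

\begin{proposition}\label{prop:td}
There are times $0=t_0<\dots<t_N\in[k,k+1]$ with
$\tau_j:=t_{j+1}-t_j\le\theta$, and functions $v^j\in X_k$,
$\chi^j,\tchi^j\in\BVO$ and $\mu^j\in H^1(\Omega)$, with the following
properties. Put $\rho^j=\rho(\chi^j)$ and
\begin{gather*}
 \mathbf g^j=\tchi^jv^j-m(\chi^j)\nabla\mu^j,\qquad
 \mathbf f^j=\rho_-v^j+(\rho_+-\rho_-)\mathbf g^j,\\
 e^j=\frac12\int_\Omega\rho^j|v^j|^2+\Per(\chi^j),\qquad
 Q^j=\int_\Omega\big(m(\chi^j)|\nabla\mu^j|^2+\theta|\mu^j|^2\big).
\end{gather*}
Each $\tchi^j$ is a $\Lambda$-minimizer for some $\Lambda$, and
$(V_{\tchi^j},\tchi^j,\mu^j)$ satisfies \eqref{eq:GT}. For
$\psi\in C^2(\ol\Omega)$ and $\varphi\in X_k$,
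\begin{gather}
 \int_\Omega(\chi^{j+1}-\chi^j)\psi
 =\tau_j\int_\Omega\mathbf g^j\cdot\nabla\psi+R^j(\psi),\label{eq:dmass}\\
 \begin{split}
 \int_\Omega(\rho^{j+1}v^{j+1}-\rho^jv^j)\cdot\varphi
 =\tau_j\int_\Omega\big(v^{j+1}\cdot(\mathbf f^j\cdot\nabla)\varphi
 &-\nu(\tchi^j)Dv^{j+1}:D\varphi\\
 &-\tchi^j\nabla\mu^j\cdot\varphi\big)+S^j(\varphi),
 \end{split}\label{eq:dmom}
\end{gather}
where $R^j$ and $S^j$ are bounded by $C\theta\tau_j(1+\|\mu^j\|_2)$ times the
$C^2$ norm of the test function. Moreover,
\begin{gather}
 \begin{split}
 e^{j+1}+\tau_j\int_\Omega\nu(\tchi^j)|Dv^{j+1}|^2+(1-2\theta)\tau_jQ^j
 &+\frac{\rho_*}4\|v^{j+1}-v^j\|_2^2\\
 &\le e^j+2\theta\tau_j,
 \end{split}\label{eq:denergy}\\
 |\Per(\chi^{j+1})-\Per(\tchi^j)|+\|\chi^{j+1}-\tchi^j\|_1\le\theta,
 \label{eq:close}\\
 \|\mu^j\|_{H^1}\le C(1+\|\nabla\mu^j\|_2).\label{eq:mean}
\end{gather}
\end{proposition}

We begin with the diffusion step. It is the minimization of \cite{LS}, with a
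small zero order term in place of the volume constraint. For a fixed step size
minimality yields only half of the dissipation. We use De~Giorgi's formula for
the derivative of the minimal value \cite[Section~3.1]{AGS} to find a step
size that yields almost all of it.

\begin{lemma}\label{lem:ms}
Let $0<\theta<\frac12$ and $h,E_*>0$. There is
$\tau_*=\tau_*(\theta,h,E_*)\in(0,h)$ with the following property. For every
$\chi\in\BVO$ with $\Per(\chi)\le E_*$ there are $\tau\in[\tau_*,h]$,
$\tchi\in\BVO$ and $\mu\in H^1(\Omega)$ such that $\tchi$ is a
$(\theta\tau)^{-1}$-minimizer, $(V_{\tchi},\tchi,\mu)$ satisfies
\eqref{eq:GT}, $\Per(\tchi)\le\Per(\chi)$, and
\begin{gather}
 \int_\Omega(\tchi-\chi)\psi
 =-\tau\int_\Omega\big(m(\chi)\nabla\mu\cdot\nabla\psi+\theta\mu\psi\big)
 \qquad\text{for all }\psi\in H^1(\Omega),\label{eq:ms1}\\
 \Per(\tchi)+(1-\theta)\tau Q(\mu)\le\Per(\chi)+\theta\tau,\label{eq:ms2}
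\end{gather}
where $Q(\mu)=\int_\Omega(m(\chi)|\nabla\mu|^2+\theta\mu^2)$.
\end{lemma}

\begin{proof}
\underline{Step 1}: Minimizers. Let $A=\theta-\dive(m(\chi)\nabla\,\cdot\,)$
with the weak Neumann condition, and let $\|f\|_*^2=\int_\Omega fA^{-1}f$. By
\eqref{eq:lsc} and $BV$ compactness, for every $\tau>0$ the functional
\[
 \mathcal F_\tau(\chi')=\Per(\chi')+\frac1{2\tau}\|\chi'-\chi\|_*^2
\]
has a minimizer $\chi_\tau$ in $\BVO$. Clearly
$\Per(\chi_\tau)\le\Per(\chi)$. The function
$\mu_\tau=-\tau^{-1}A^{-1}(\chi_\tau-\chi)$ satisfies \eqref{eq:ms1}, and
$\|\chi_\tau-\chi\|_*^2=\tau^2Q(\mu_\tau)$.

The maximum principle gives $\|A^{-1}f\|_\infty\le\theta^{-1}\|f\|_\infty$.
Hence, for all $\chi'$,
\[
 \|\chi'-\chi\|_*^2-\|\chi_\tau-\chi\|_*^2
 =\int_\Omega(\chi'-\chi_\tau)A^{-1}(\chi'+\chi_\tau-2\chi)
 \le\frac2\theta\|\chi'-\chi_\tau\|_1 ,
\]
so $\chi_\tau$ is a $(\theta\tau)^{-1}$-minimizer.

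Let $\Phi_r$ be the flow of an admissible field $\eta$, and let
$f_r=\chi_\tau\circ\Phi_r^{-1}-\chi_\tau$. Then $\|f_r\|_1=O(|r|)$. By
Sobolev's inequality there is $p<2$ with
$\|f_r\|_*^2=O(\|f_r\|_p^2)=O(|r|^{2/p})=o(|r|)$. Therefore
\begin{align*}
 0\le\mathcal F_\tau(\chi_\tau+f_r)-\mathcal F_\tau(\chi_\tau)
 &=r\,\delta V_{\chi_\tau}(\eta)-\int_\Omega\mu_\tau f_r+o(|r|)\\
 &=r\Big(\delta V_{\chi_\tau}(\eta)
   -\int_\Omega\chi_\tau\dive(\mu_\tau\eta)\Big)+o(|r|).
\end{align*}
This proves \eqref{eq:GT}.

\underline{Step 2}: Choice of $\tau$. Let
$g(\tau)=\Per(\chi)-\min\mathcal F_\tau\in[0,E_*]$. This is a convex function
of $1/\tau$, so it is locally Lipschitz. We have
$g(\tau')\ge\Per(\chi)-\mathcal F_{\tau'}(\chi_\tau)$, with equality for
$\tau'=\tau$. At each point of differentiability it follows that
\[
 g'(\tau)=\tfrac12Q(\mu_\tau),\qquad
 \Per(\chi)-\Per(\chi_\tau)=g(\tau)+\tau g'(\tau).
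\]
At such a point \eqref{eq:ms2} is thus equivalent to
$(1-2\theta)\tau g'\le g+\theta\tau$. Suppose that this fails for almost every
$\tau\in[\tau_*,h]$. Then $G=g+\theta\tau$ satisfies
$\tau G'\ge(1+2\theta)G$ there, and hence
\[
 E_*+\theta h\ge G(h)\ge\theta\tau_*(h/\tau_*)^{1+2\theta}
 =\theta h\,(h/\tau_*)^{2\theta}.
\]
This is false if $\tau_*$ is small enough in terms of $\theta,h,E_*$.
\end{proof}

The diffusion step is followed by a transport step along the flow of the
velocity, as in \cite{AP}, and by a linear equation for the new velocity. The
inertial terms are written in an energy-preserving form; compare \cite{ADG}.

\begin{proof}[Proof of Proposition~\ref{prop:td}]
Let $E_*=\frac12\max(\rho_+,\rho_-)\|v_0\|_2^2+\Per(\chi_0)+1$, so that
$e^0\le E_*-1$. Fix $h\le\theta\min(1,\rho_*m_*)$ so small that
$C_kh\le\theta$ for the finitely many constants $C_k$ below. These do not
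depend on $h$ or $j$.

Suppose that $v^j,\chi^j$ are given, with $t_j<k$ and $e^j\le E_*$. Then
$\|v^j\|_{C^2}\le C_k$, because $X_k$ is finite-dimensional.
Lemma~\ref{lem:ms} applied to $\chi^j$ gives $\tau=\tau_j$, $\tchi^j$ and
$\mu^j$. Let $\Phi$ be the time-$\tau$ flow of $v^j$ and put
$\chi^{j+1}=\tchi^j\circ\Phi^{-1}$. The map $\Phi$ preserves volume and is the
identity near $\partial\Omega$. The left-hand side of \eqref{eq:close} is at
most $C_k\tau\le\theta$. Expanding the tangential Jacobian of $\Phi$ and using
\eqref{eq:GT}, we get
\begin{equation}\label{eq:transport}
 \Per(\chi^{j+1})\le\Per(\tchi^j)
 +\tau\int_\Omega\tchi^j\nabla\mu^j\cdot v^j+C_k\tau^2.
\end{equation}
Since $\int\chi^{j+1}\psi=\int\tchi^j\,\psi\circ\Phi$, equation \eqref{eq:ms1}
gives \eqref{eq:dmass} with
\begin{equation}\label{eq:R}
 \Big|R^j(\psi)+\theta\tau\int_\Omega\mu^j\psi\Big|
 \le C_k\tau^2\|\nabla\psi\|_{C^1}.
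\end{equation}

Define $w=v^{j+1}\in X_k$ by requiring, for all $\varphi\in X_k$,
\begin{multline}\label{eq:vel}
 \int_\Omega\Big(\rho^j(w-v^j)+\frac12(\rho^{j+1}-\rho^j)w\Big)\cdot\varphi
 +\frac\tau2\int_\Omega\big(\varphi\cdot(\mathbf f^j\cdot\nabla)w
   -w\cdot(\mathbf f^j\cdot\nabla)\varphi\big)\\
 +\tau\int_\Omega\nu(\tchi^j)Dw:D\varphi
 =-\tau\int_\Omega\tchi^j\nabla\mu^j\cdot\varphi.
\end{multline}
On the diagonal the bilinear part is at least
$\frac12\int(\rho^j+\rho^{j+1})|w|^2$, so there is exactly one solution. The
choice $\varphi=w$ yields
\[
 \frac12\int_\Omega\big(\rho^{j+1}|w|^2-\rho^j|v^j|^2+\rho^j|w-v^j|^2\big)
 +\tau\int_\Omega\nu(\tchi^j)|Dw|^2
 =-\tau\int_\Omega\tchi^j\nabla\mu^j\cdot w.
\]
We add \eqref{eq:ms2} and \eqref{eq:transport} to this identity and estimate
\[
 \tau\Big|\int_\Omega\tchi^j\nabla\mu^j\cdot(w-v^j)\Big|
 \le\frac{\rho_*}4\|w-v^j\|_2^2+\frac{\tau^2}{\rho_*m_*}Q^j.
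\]
The result is \eqref{eq:denergy}. In particular
$e^{j+1}\le e^0+2\theta(k+1)\le E_*$ for $k\ge3$, so the construction can be
continued. As $\tau_j\ge\tau_*$, it reaches time $k$ in finitely many steps.

Next we apply \eqref{eq:dmass} with $\psi=w\cdot\varphi$. Since
$\int v^j\cdot\nabla\psi=0$, this gives
\[
 \int_\Omega(\rho^{j+1}-\rho^j)\,w\cdot\varphi
 =\tau\int_\Omega\mathbf f^j\cdot\nabla(w\cdot\varphi)
 +(\rho_+-\rho_-)R^j(w\cdot\varphi).
\]
Adding half of this to \eqref{eq:vel} gives \eqref{eq:dmom} with
$S^j(\varphi)=\frac12(\rho_+-\rho_-)R^j(w\cdot\varphi)$. The bounds for $R^j$
and $S^j$ follow from \eqref{eq:R}, $\|w\|_2\le C$ and $\|w\|_{C^2}\le C_k$.

It remains to prove \eqref{eq:mean}, which is an estimate of the type of
\cite[Lemma~3.4]{Chen}. By \eqref{eq:ms1} with $\psi=1$ and by
\eqref{eq:denergy},
\[
 \Big|\int_\Omega(\tchi^j-\chi_0)\Big|
 \le C\sum_i\theta\tau_i\|\mu^i\|_2
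 \le C(\theta t_N)^{1/2}\Big(\sum_i\tau_iQ^i\Big)^{1/2}\le Ck^{-1/2}.
\]
For large $k$ all $\tchi^j$ therefore lie in a fixed compact subset of
$L^1(\Omega)$ that contains no constant function. By compactness there is a
fixed finite family of fields $\eta\in C^\infty_0(\Omega)^d$ such that each
$\tchi^j$ satisfies $\int\tchi^j\dive\eta>1$ for one of them. If $\bar\mu$ is
the mean value of $\mu^j$, then \eqref{eq:GT} gives
\[
 \bar\mu\int_\Omega\tchi^j\dive\eta
 =\delta V_{\tchi^j}(\eta)-\int_\Omega\tchi^j\dive((\mu^j-\bar\mu)\eta).
\]
Now \eqref{eq:mean} follows from Poincar\'e's inequality.
\end{proof}

\section{Passage to the limit}\label{sec:lim}

For $t\in[t_j,t_{j+1})$ we write $t^+=t_{j+1}$ and set
\[
 (v_k,\chi_k,\tchi_k,\mu_k,e_k)(t)=(v^j,\chi^j,\tchi^j,\mu^j,e^j),
 \qquad \hat v_k(t)=v_k(t^+).
\]

\begin{proposition}\label{prop:comp}
There are $v,\chi,\mu$ in the spaces of Theorem~\ref{thm:main}, attaining the
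initial data, and a nonincreasing right-continuous function $\En\ge e$ with
$\En(0)=e(0)$, such that along a subsequence, for every $T>0$,
\begin{alignat}{2}
 \chi_k(t),\ \tchi_k(t)&\to\chi(t)&\quad&\text{in $L^1(\Omega)$ for all }t,
 \label{eq:c1}\\
 v_k,\ \hat v_k&\to v&&\text{in }L^2(0,T;L^2(\Omega)),\label{eq:c2}\\
 \hat v_k\wto v,\quad\mu_k&\wto\mu&&\text{in }L^2(0,T;H^1(\Omega)),
 \label{eq:c3}\\
 \Per(\tchi_k(t))&\to\En(t)-\frac12\int_\Omega\rho|v(t)|^2
 &&\text{for almost all }t.\label{eq:c4}
\end{alignat}
Moreover, $e$ is lower semicontinuous, and $e_k(t)\to\En(t)$ at every point
$t>0$ where $\En$ is continuous.
\end{proposition}

\begin{proof}
By \eqref{eq:denergy}, \eqref{eq:mean} and Korn's inequality, $v_k(t)$ is
uniformly bounded in $L^2$ and $\chi_k(t)$ in $BV$. Also $\hat v_k$ and
$\mu_k$ are bounded in $L^2(0,T;H^1)$, and $\hat v_k-v_k\to0$ in
$L^2(0,T;L^2)$.

Fix $\psi\in C^2(\ol\Omega)$ and $\varphi\in\bigcup_lX_l$. By
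\eqref{eq:dmass} and \eqref{eq:dmom}, the functions $\int\chi_k\psi$ and
$\int\rho(\chi_k)v_k\cdot\varphi$ change by at most
$C(T,\psi,\varphi)(|t'-t''|+\theta)^{1/2}$ between times $t',t''\le T$. Along
a diagonal subsequence they all converge locally uniformly to continuous
functions. Let $t^{(k)}\to t$. These limits determine the $L^1$ cluster point
$\chi(t)$ of $\chi_k(t^{(k)})$. They then determine the weak cluster point
$v(t)$ of $v_k(t^{(k)})$, because $\int\rho(\chi(t))\,u\cdot\varphi$ is a
scalar product on $L^2_\sigma(\Omega)$. Thus
\[
 \chi_k(t^{(k)})\to\chi(t)\ \text{ in }L^1(\Omega),\qquad
 v_k(t^{(k)})\wto v(t)\ \text{ in }L^2(\Omega).
\]
The same argument shows that $\chi$ is continuous and $v$ is weakly
continuous. Consequently $\sqrt\rho\,v$ is weakly continuous and $e$ is lower
semicontinuous. Using \eqref{eq:close} we obtain \eqref{eq:c1}, and
\eqref{eq:c3} holds along a further subsequence.

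For each $\beta>0$ there is a finite rank projection $\Pi$ in $L^2$ with
$\|u\|_2^2\le\|\Pi u\|_2^2+\beta\|u\|_{H^1}^2$ for all $u\in H^1$. We apply
this to $u=\hat v_k(t)-v(t)\wto0$ and integrate in time to obtain
\eqref{eq:c2}. We may then assume that $\hat v_k(t)\to v(t)$ in $L^2$ for
almost all $t$.

The sequence $e^j-2\theta t_j$ is nonincreasing, and $e^0\to e(0)$. Helly's
theorem gives a nonincreasing right-continuous $\En$ with $\En(0)\le e(0)$
such that $e_k(t)$ and $e_k(t^+)$ tend to $\En(t)$ at its continuity points
$t>0$. Together with \eqref{eq:close} this implies \eqref{eq:c4}. By
\eqref{eq:lsc} we have $e\le\En$ almost everywhere. This extends to all $t$,
since $e$ is lower semicontinuous and $\En$ is right-continuous.
\end{proof}

\subsection{Convergence in the bulk equations}

\begin{proposition}\label{prop:bulk}
The limit satisfies {\rm(i)} and {\rm(iv)} of Theorem~\ref{thm:main}.
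\end{proposition}

\begin{proof}
Sum \eqref{eq:dmass} and \eqref{eq:dmom} over the steps between $t'$ and
$t''$. The remainders add up to $O(\theta)$. All coefficients that depend on
$\chi_k$ or $\tchi_k$ are bounded and converge in measure. By \eqref{eq:c2}
and \eqref{eq:c3}, the piecewise constant interpolants of $\mathbf g^j$ and
$\mathbf f^j$ converge weakly in $L^2$ to $\chi v-m\nabla\mu$ and
$\rho v+J$. The second of these is multiplied by $\hat v_k$, which converges
strongly. This gives \eqref{eq:mass}, and \eqref{eq:mom} for
$\varphi\in\bigcup_lX_l$. The general case follows by density.

Summing \eqref{eq:denergy} and using weak lower semicontinuity gives (iv) for
continuity points $t',t''>0$ of $\En$. Right-continuity extends it to all
times.
\end{proof}

\subsection{A trace estimate}\label{sec:trace}

Let $U$ be a bounded open neighbourhood of $\ol\Omega$. For a varifold $V$ on
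$\ol\Omega$ and $x\in\R^d$ put
\[
 \omega(x,r)=r^{1-d}\|V\|(B_r(x)),\qquad M_V(x)=\sup_{r>0}\omega(x,r).
\]
Let $q=\infty$ if $d\le3$, let $q\in(2,\infty)$ be arbitrary if $d=4$, and let
$q=\frac{2d}{d-4}$ if $d\ge5$. In every case $q>2$. For $d\le3$ the next lemma
is the density bound of \cite{Sch}, extended to the boundary as in \cite{HS}.

\begin{lemma}\label{lem:density}
If $(V,\chi,\mu)$ satisfies \eqref{eq:GT}, then
\[
 \|M_V\|_{L^q(U)}\le C\big(\|V\|(\ol\Omega)+\|\mu\|_{H^1}\big).
\]
\end{lemma}

\begin{proof}
Let $f(y,r)=r^{-d}\int_{\Omega\cap B_r(y)}(|\mu|+r|\nabla\mu|)$, and let
$r_0=r_0(\Omega)$ be small. We claim that
\begin{equation}\label{eq:mono}
 \omega(y,r)\le C\Big(\omega(y,R)+\int_r^Rf(y,r')\,dr'\Big)
 \qquad\text{for }0<r\le R\le r_0,
\end{equation}
provided that $B_R(y)\subset\Omega$ or $y\in\partial\Omega$. In the first case
let $Y(z)=z-y$. In the second case let
\[
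 Y(z)=z-y-\big((\pi(z)-y)\cdot n_\Omega(\pi(z))\big)\,n_\Omega(\pi(z)),
\]
where $\pi$ is the nearest point projection onto $\partial\Omega$. This field
is tangent to $\partial\Omega$. In both cases $Y=z-y+O(|z-y|^2)$ and
$\nabla Y=I+O(|z-y|)$.

Take a smooth nonincreasing $\phi$ with $\phi=1$ on $[0,\frac12]$ and $\phi=0$
on $[1,\infty)$. Put $\Psi(r)=\int\phi(|z-y|/r)\,d\|V\|(z)$. Testing
\eqref{eq:GT} with $\phi(|z-y|/r)Y(z)$ and using $\phi'\le0$, we find
\[
 (d-1-Cr)\Psi(r)-(1+Cr)\,r\Psi'(r)\le Cr^df(y,r).
\]
Hence $(e^{Cr}r^{1-d}\Psi)'\ge-Cf(y,r)$ with a larger constant $C$. For
$r\le R/2$ we integrate from $2r$ to $R$ and obtain \eqref{eq:mono}. For
$r>R/2$ the claim is trivial.

Now let $x\in U$, let $y$ be a nearest point of $\partial\Omega$, and put
$\ell=|x-y|$ and $G(x)=\int_0^{2r_0}f(x,r)\,dr$. We show that
\begin{equation}\label{eq:pointwise}
 \omega(x,r)\le C\big(\|V\|(\ol\Omega)+G(x)\big)\qquad\text{for all }r>0.
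\end{equation}
This is clear for $r\ge r_0/2$. For $\ell\le r\le r_0/2$ we use
$B_r(x)\subset B_{2r}(y)$, then \eqref{eq:mono} at $y$ with $R=r_0$, and
$f(y,r')\le Cf(x,2r')$ for $r'\ge\ell$. For $r<R:=\min(\ell,r_0/2)$, either
$B_r(x)$ misses $\ol\Omega$, or \eqref{eq:mono} at $x$ reduces the estimate to
the radius $R$, which has been treated.

By Fubini's theorem,
\[
 G(x)\le C\int_\Omega\Big(\frac{|\mu(z)|}{|x-z|^{d-1}}
 +\frac{|\nabla\mu(z)|}{|x-z|^{d-2}}\Big)\,dz,
\]
with $1+|\log|x-z||$ as the second kernel if $d=2$. Sobolev's inequality gives
$\|G\|_{L^q(U)}\le C\|\mu\|_{H^1}$, in combination with Young's inequality if
$d\le4$ and with the Hardy--Littlewood--Sobolev inequality if $d\ge5$. The
lemma now follows from \eqref{eq:pointwise}.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $(V,\chi,\mu)$ satisfy \eqref{eq:GT}, and let $|\nabla\chi|\le\|V\|$. Let
$s$ be as in \eqref{eq:s}, $s_0=2-2/q>1$, and
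$L=\|V\|(\ol\Omega)+\|\mu\|_{H^1}$. Then for all $f\in H^1(\Omega)$ and all
admissible $\eta$,
\begin{gather}
 \int|f|^s\,d|\nabla\chi|\le CL\|f\|_{H^1}^s,\qquad
 \int|f|^{s_0}\,d|\nabla\chi|\le CL\|f\|_2^{s_0-1}\|f\|_{H^1},
 \label{eq:trace}\\
 \int_\Omega\chi\dive(f\eta)\,dx=-\int f\,\eta\cdot n\,d|\nabla\chi|.
 \label{eq:GG}
\end{gather}
\end{lemma}

\begin{proof}
We use the inequality
\begin{equation}\label{eq:MZ}
 \int u\,d\|V\|\le C\int|\nabla u|\,M_V\,dx\qquad
 \text{for }0\le u\in C^1_0(\R^d).
\end{equation}
It is a known weighted form of the theorem of Meyers and Ziemer \cite{MZ}; see
\cite{BMOPR} and the references there. We recall the argument.

Let $\lambda>0$ be such that $A=\{u>\lambda\}$ has finite perimeter. Each
$x\in A$ is the centre of a ball $B$, of radius $r$ say, with
$|A\cap B|=\frac12|B|$. The relative isoperimetric inequality gives
$r^{d-1}\le C\Ha(B\cap\partial^*A)$. For every $z\in B$ we have
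$\|V\|(5B)\le(6r)^{d-1}M_V(z)$. Hence
$\|V\|(5B)\le C\int_{B\cap\partial^*A}M_V\,d\Ha$. Vitali's covering lemma
yields $\|V\|(A)\le C\int_{\partial^*A}M_V\,d\Ha$, and the coarea formula
gives \eqref{eq:MZ}.

Let $f\in C^1(\ol\Omega)$. We extend it to a function in $C^1_0(U)$ with
comparable $L^p$ and $H^1$ norms, and apply \eqref{eq:MZ} to $u=|f|^{s'}$ with
$s'>1$. By H\"older's inequality and Lemma~\ref{lem:density},
\[
 \int|f|^{s'}\,d\|V\|\le CL\|f\|_p^{s'-1}\|f\|_{H^1}
 \qquad\text{if }\ p\ge2\ \text{ and }\ \frac{s'-1}p+\frac1q=\frac12 .
\]
For $p=2$ we get $s'=s_0$. For $p=\frac{2d}{d-2}$ we get $s'=4$ if $d=3$,
$s'=3-4/q$ if $d=4$, and $s'=\frac{d+2}{d-2}$ if $d\ge5$. If $d=2$, every
finite $p$ is allowed. Smaller exponents follow from H\"older's inequality.
This proves \eqref{eq:trace} for smooth $f$, for which \eqref{eq:GG} is the
Gauss--Green formula. Both extend to $H^1(\Omega)$ by approximation.
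\end{proof}

\subsection{Convergence in the Gibbs--Thomson law}

The following theorem takes the place of \cite[Theorems~1.1 and~1.2]{Sch} in
arbitrary dimension. It does not involve time.

\begin{theorem}\label{thm:static}
Let $\chi_k\in\BVO$ be $\Lambda_k$-minimizers, with no bound on $\Lambda_k$,
and let $(V_{\chi_k},\chi_k,\mu_k)$ satisfy \eqref{eq:GT}. Assume that
$\chi_k\to\chi$ in $L^1(\Omega)$, $\mu_k\wto\mu$ in $H^1(\Omega)$, and
$V_{\chi_k}\to V$ as varifolds on $\ol\Omega$. Then $(V,\chi,\mu)$ satisfies
\eqref{eq:GT}, $V$ is integral in $\Omega$, and $V\ge V_\chi$. Moreover,
$\Gamma_\chi$ has the generalized mean curvature vector $H=\mu n$.
\end{theorem}

The main point is the last assertion. From \eqref{eq:GT} alone one only gets
$\vartheta H=\mu n$, where $\vartheta$ is the multiplicity of $V$. We
therefore enlarge $E_k=\{\chi_k=1\}$ to a set whose boundary converges with
multiplicity one on most of $\Gamma_\chi$, and whose curvature is, roughly,
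at most $\mu_k$. The enlarged sets are penalized minimizing hulls, of the kind
used for other purposes in \cite{BGT,HI}.

\begin{proof}
In this proof $C$ may depend on the bounds for $\Per(\chi_k)$ and
$\|\mu_k\|_{H^1}$, but not on $k$ or on the parameter $\Lambda$ below.

\underline{Step 1}: The limit varifold. Relation \eqref{eq:GT} passes to the
limit. By Lemma~\ref{lem:trace},
\begin{equation}\label{eq:Hk}
 \delta V_{\chi_k}(\eta)=-\int\mu_k\,\eta\cdot d\nabla\chi_k,\qquad
 \int|\mu_k|\,d|\nabla\chi_k|\le C.
\end{equation}
By Allard's theorem $V$ is integral in $\Omega$, and $\delta V$ is a finite
measure there. By \eqref{eq:lsc} we have $\|V\|\ge\|V_\chi\|$. So
$\Gamma_\chi$ has a generalized mean curvature $H$, and $V\ge V_\chi$ in
$\Omega$.

Let $\ell=\dist(\cdot,\partial\Omega)$. Test \eqref{eq:GT} with
$\ell\,\phi(\ell/r)\nabla\ell$, where $\phi$ is the cut-off function from
Lemma~\ref{lem:density}, and let $r\to0$. This gives
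$\int_{\partial\Omega\times G_{d-1}}|Tn_\Omega|^2\,dV=0$. Thus the planes of
$V$ over $\partial\Omega$ are tangent to $\partial\Omega$, and $V\ge V_\chi$
on all of $\ol\Omega$.

From now on all measures are restricted to $\Omega$, and all test functions
have compact support in $\Omega$. We write $E=\{\chi=1\}$.

\underline{Step 2}: An obstacle problem. Fix $\Lambda\in\N$. Let $F_k$ minimize
$|\nabla\chi_F|(\Omega)+\Lambda|F|$ among all sets with
$E_k\subset F\subset\Omega$. Comparison with $E_k$ gives
\begin{equation}\label{eq:hull}
 |\nabla\chi_{F_k}|(\Omega)+\Lambda|F_k\setminus E_k|\le C.
\end{equation}
If $G\triangle F_k\Subset\Omega$, then $E_k\setminus G\Subset\Omega$. By
submodularity of the perimeter and the $\Lambda_k$-minimality of $E_k$,
\begin{align*}
 |\nabla\chi_{G\cup E_k}|(\Omega)
 &\le|\nabla\chi_G|(\Omega)+|\nabla\chi_{E_k}|(\Omega)
   -|\nabla\chi_{G\cap E_k}|(\Omega)\\
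 &\le|\nabla\chi_G|(\Omega)+\Lambda_k|F_k\setminus G|.
\end{align*}
Comparing $F_k$ with $G\cup E_k$, we see that $F_k$ is a
$(\Lambda+\Lambda_k)$-minimizer. Let $W_k$ be the multiplicity one varifold of
$\Gamma_{F_k}$. By \eqref{eq:almost}, $\delta W_k$ is absolutely continuous
with respect to $\|W_k\|$. We compute its density.

On $\Gamma_{F_k}\cap\Gamma_{E_k}$ the two inner normals agree, because
$E_k\subset F_k$. By Theorem~\ref{thm:Menne} and \eqref{eq:Hk}, $H_{W_k}$ is
$\mu_k$ times this normal almost everywhere there. By \eqref{eq:almost},
almost every point of $\Gamma_{F_k}\setminus\Gamma_{E_k}$ lies outside
$\spt|\nabla\chi_k|$. Such a point has a neighbourhood that meets $E_k$ in a
null set. The constraint is inactive in this neighbourhood, so there
$H_{W_k}$ is $-\Lambda$ times the inner normal. With the vector measures
\[
 \mathbf a_k=\nabla\chi_{F_k}\lfloor\Gamma_{E_k},\qquad
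 \mathbf b_k=\nabla\chi_{F_k}-\mathbf a_k
\]
we have shown that
\begin{equation}\label{eq:dW}
 \delta W_k(\eta)=-\int\mu_k\,\eta\cdot d\mathbf a_k
 +\Lambda\int\eta\cdot d\mathbf b_k .
\end{equation}
Since $|\mathbf a_k|\le|\nabla\chi_k|$, the total variation of $\delta W_k$ is
bounded uniformly in $k$. Along a subsequence that depends on $\Lambda$, we
get $F_k\to F\supset E$ in $L^1$, $W_k\to W$ with $W$ integral and of bounded
first variation, and $\mathbf a_k\to\mathbf a$, $\mathbf b_k\to\mathbf b$
weakly as measures. The limits satisfy
\begin{equation}\label{eq:ab}
 \mathbf a+\mathbf b=\nabla\chi_F,\qquad |\mathbf a|\le\|V\|,\qquad
 |\mathbf a|\le\|W\|,\qquad|\nabla\chi_F|\le\|W\|.
\end{equation}

\underline{Step 3}: We claim that
\begin{equation}\label{eq:unit}
 \|W\|\lfloor\Gamma_E=\Ha\lfloor S_\Lambda,\qquad
 \text{where }S_\Lambda=\Gamma_E\cap\Gamma_F.
\end{equation}
Let $0\le\zeta\in C^\infty_0(\Omega)$. For almost every $\lambda>0$ the set
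$G=\{\zeta>\lambda\}$ is smooth and $\Ha(\partial G\cap\Gamma_{F_k})=0$.
Comparing $F_k$ with $F_k\cup G$ gives
\[
 \|W_k\|(G)\le\int_{\partial G}(1-\chi_{F_k})\,d\Ha+\Lambda|G|.
\]
We integrate in $\lambda$ and let $k\to\infty$ to obtain
\begin{equation}\label{eq:outward}
 \int\zeta\,d\|W\|\le\int_{\Omega\setminus F}|\nabla\zeta|\,dx
 +\Lambda\int_\Omega\zeta\,dx.
\end{equation}

Write $\|W\|\lfloor\Gamma_E=\vartheta\,\Ha\lfloor\Gamma_E$. At $\Ha$-almost
every $x\in\Gamma_E$ the blow-ups of $\|W\|$ converge to
$\vartheta(x)\Ha\lfloor n(x)^\perp$. Since $F\supset E$, almost every such
point is either a point of density one of $F$, or a point of $\Gamma_F$ with
the same normal $n(x)$. Rescaling \eqref{eq:outward} around $x$ gives
\[
 \vartheta(x)\int_{n(x)^\perp}\zeta\,d\Ha\le\int_{Z}|\nabla\zeta|\,dz
 \qquad\text{for }0\le\zeta\in C^\infty_0(\R^d).
\]
In the first case $Z=\emptyset$, so $\vartheta(x)=0$. In the second case
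$Z=\{z\cdot n(x)<0\}$. Take $\zeta=\zeta_1(z')\phi(|z\cdot n(x)|/r)$, where
$z'$ is the projection of $z$ onto $n(x)^\perp$, and let $r\to0$. This gives
$\vartheta(x)\le1$. The reverse inequality on $S_\Lambda$ is contained in
\eqref{eq:ab}, and \eqref{eq:unit} follows.

\underline{Step 4}: We claim that $\Ha(\Gamma_E\setminus S_\Lambda)\to0$ as
$\Lambda\to\infty$. By \eqref{eq:dW}, \eqref{eq:Hk} and \eqref{eq:hull} we
have $|\int\eta\cdot d\mathbf b|\le C\|\eta\|_{C^1}/\Lambda$ and
$|F\setminus E|\le C/\Lambda$. Therefore
$\mathbf a=\nabla\chi_F-\mathbf b$ tends to $\nabla\chi$ in the sense of
distributions as $\Lambda\to\infty$. All these measures $\mathbf a$, and also
$\nabla\chi$, are dominated by the fixed finite measure $\|V\|$. Since smooth
fields are dense in $L^1(\|V\|)^d$, we may test the convergence with any
bounded Borel field. We choose $n$ on $\Gamma_E$ and $0$ elsewhere. By
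\eqref{eq:unit} and \eqref{eq:ab},
\[
 \Ha(S_\Lambda)=\|W\|(\Gamma_E)\ge\int_{\Gamma_E}n\cdot d\mathbf a
 \longrightarrow\Ha(\Gamma_E).
\]

\underline{Step 5}: Comparison of curvatures. Let $g\in C^\infty(\ol\Omega)$
with $\|g-\mu\|_{H^1}\le1$, and let $\Lambda\ge\|g\|_\infty$. Along a further
subsequence, $(\mu_k-g)\mathbf a_k$ converges weakly to a measure $\mathbf c$.
By the second estimate in \eqref{eq:trace} and Rellich's theorem,
\[
 |\mathbf c|(\Omega)\le\limsup_{k\to\infty}\int|\mu_k-g|\,d|\nabla\chi_k|
 \le C\|\mu-g\|_2^{1-1/s_0}.
\]
Passing to the limit in \eqref{eq:dW}, we obtain
\[
 -\delta W=g\,\nabla\chi_F+\mathbf c-(g+\Lambda)\,\mathbf b .
\]
Let primes denote densities with respect to $\|W\|$. On $S_\Lambda$ we have
$\mathbf a'+\mathbf b'=n$ and $|\mathbf a'|\le1$, by \eqref{eq:unit} and
\eqref{eq:ab}. Hence $\mathbf b'\cdot n\ge0$ there. By
Theorem~\ref{thm:Menne}, $H_W=H$ almost everywhere on $S_\Lambda$. It follows
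that $H\cdot n\le g+|\mathbf c'|$ on $S_\Lambda$, and so
\[
 \int_{S_\Lambda}(H\cdot n-g)^+\,d\Ha\le C\|\mu-g\|_2^{1-1/s_0}.
\]
Let $\Lambda\to\infty$ and use Step~4. Then let $g\to\mu$ in $H^1(\Omega)$ and
use Lemma~\ref{lem:trace} for $(V,\chi,\mu)$. We conclude that
$H\cdot n\le\mu$ almost everywhere on $\Gamma_E$.

Steps 2--5 use only the $\Lambda_k$-minimality, \eqref{eq:Hk} for compactly
supported fields, and \eqref{eq:trace}. These are invariant under
$(\chi_k,\mu_k)\mapsto(1-\chi_k,-\mu_k)$. Hence also $H\cdot(-n)\le-\mu$.
Since $H$ is normal to $\Gamma_E$, we get $H=\mu n$.
\end{proof}

At a fixed time, the cluster points of $\mu_k(t)$ may differ from $\mu(t)$. As
in \cite{R05,AR}, we overcome this by using that $H(t)$ depends on $\chi(t)$
only.

\begin{lemma}\label{lem:ident}
The limit satisfies {\rm(ii)} and {\rm(iii)} of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Fix $T>0$. By Mazur's lemma there are finite convex combinations
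$\bar\mu_l=\sum_{k\ge l}a_{lk}\mu_k$ that converge to $\mu$ in $L^2(0,T;H^1)$.
We may assume that they converge in $H^1(\Omega)$ for almost every $t$. The
functions $N_l=\sum_ka_{lk}\|\mu_k\|_{H^1}^2$ are bounded in $L^1(0,T)$. By
Fatou's lemma, $N(t)=\liminf_lN_l(t)$ is finite for almost every $t$. Fix a
time $t$ with these properties at which \eqref{eq:c4} also holds.

Since $N(t)<\infty$, the sequence $\mu_k(t)$ has weak cluster points in
$H^1(\Omega)$. Let $w$ be any of them. Along a further subsequence,
Theorem~\ref{thm:static} applies to $(\tchi_k(t),\mu_k(t))$. It gives a
varifold $V\ge V_{\chi(t)}$, integral in $\Omega$, such that $(V,\chi(t),w)$
satisfies \eqref{eq:GT}, and it gives $H(t)=wn$. By \eqref{eq:c4} the mass of
$V-V_{\chi(t)}$ is $\En(t)-e(t)$.

For admissible $\eta$ consider the bounded linear functional
$L(f)=\int_\Omega\chi(t)\dive(f\eta)$ on $H^1(\Omega)$. By \eqref{eq:GG},
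\[
 L(w)=-\int H(t)\cdot\eta\,d|\nabla\chi(t)|=:c,
\]
and this number is the same for all cluster points $w$. For every $\beta>0$ we
therefore have
\[
 |L(\mu_k(t))-c|\le\beta\big(1+\|\mu_k(t)\|_{H^1}^2\big)
 \qquad\text{for all large }k.
\]
Indeed, a subsequence violating this would be bounded in $H^1$ and would have
a cluster point with $|L(w)-c|\ge\beta$. Taking convex combinations, we get
$|L(\mu(t))-c|\le\beta(1+N(t))$. Hence $L(\mu(t))=c$.

Thus $(V,\chi(t),\mu(t))$ satisfies \eqref{eq:GT}, which proves (iii) with
$V_t=V$. By \eqref{eq:GG}, the identity $L(\mu(t))=c$ for all $\eta$ means
that $\mu(t)n=H(t)$ almost everywhere on the interface. Finally
$H(t)\in L^s(|\nabla\chi(t)|)^d$ by \eqref{eq:trace}.
\end{proof}

\subsection{Control of the hidden area}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:comp} and~\ref{prop:bulk} and
Lemma~\ref{lem:ident}, all initial data as in the theorem admit a quadruple
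$(v,\chi,\mu,\En)$ with all the stated properties except possibly (v). We call
it a solution. By \eqref{eq:mass} the integral of $\chi$ is conserved. So
$(v(t),\chi(t))$ can serve as initial data at every time $t$.

Let $T_0=0$. Given a solution that starts at time $T_i$, put
\[
 T_{i+1}=\inf\{t>T_i:\En(t)-e(t)>\eps(t)\}.
\]
The function $\En-e$ vanishes at $T_i$. It is upper semicontinuous from the
right, because $\En$ is nonincreasing and $e$ is lower semicontinuous. Hence
$T_{i+1}>T_i$. If $T_{i+1}=\infty$ we stop. Otherwise
\[
 \En(T_{i+1})-e(T_{i+1})\ge\eps(T_{i+1}),
\]
and we continue on $[T_{i+1},\infty)$ with a new solution with data
$(v(T_{i+1}),\chi(T_{i+1}))$. Its energy function starts at the value
$e(T_{i+1})$. So each restart lowers $\En$ by at least $\eps(T_{i+1})$, and
therefore $\sum_{i\ge1}\eps(T_i)\le e(0)$. Since $\eps$ is positive and
continuous, only finitely many $T_i$ lie in any bounded interval.

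The concatenation of these solutions is thus defined on $[0,\infty)$ and
belongs to the stated spaces. Properties (i)--(iv) are preserved, since $v$
and $\chi$ match at the times $T_i$ and $\En$ jumps downwards there. Property
(v) holds on each interval $[T_i,T_{i+1})$ by construction.
\end{proof}

\appendix
\section{Optimality of the exponent}

Let $d\ge5$. We construct $\chi\in\BVO$ and $\mu\in H^1(\Omega)$ such that
$(V_\chi,\chi,\mu)$ satisfies \eqref{eq:GT}, but $H\notin L^s(|\nabla\chi|)^d$
for every $s>\frac{d+2}{d-2}$.

For all large $i$ let $R_i=2^{-i}$ and $r_i=iR_i^{(d-2)/2}$, so that
$r_i/R_i\to0$. Choose disjoint balls $B_{2R_i}(x_i)$ in a compact subset of
$\Omega$. In $B_{R_i}(x_i)$ place balls of radius $r_i$ with disjoint
closures, their number being comparable to $(R_i/r_i)^d$. Let $\chi$ be the
characteristic function of the union of all these small balls. With the
cut-off function $\phi$ from Lemma~\ref{lem:density}, put
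\[
 \mu(x)=\sum_i\frac{d-1}{r_i}\,\phi\Big(\frac{|x-x_i|}{2R_i}\Big).
\]
Then
\[
 \Per(\chi)\le C\sum_iR_i^d\,r_i^{-1}<\infty,\qquad
 \|\mu\|_{H^1}^2\le C\sum_iR_i^{d-2}r_i^{-2}=C\sum_ii^{-2}<\infty.
\]
On each small ball $\mu$ is constant and equals the mean curvature of its
boundary. Hence \eqref{eq:GT} holds. On the other hand,
\[
 \int|H|^s\,d|\nabla\chi|\ge c\sum_iR_i^d\,r_i^{-1-s}
 =c\sum_ii^{-1-s}R_i^{\,d-(1+s)(d-2)/2},
\]
and this series diverges for $s>\frac{d+2}{d-2}$.

For $d=4$, a single ball of radius $r\to0$, with $\mu=3/r$ cut off at distance
$2r$, shows that no uniform bound holds for $s>3$. We do not decide the case
$d=4$, $s=3$.

\end{document}
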